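# Global identifiability and optimal rates for the K-SVD criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnass proved that, for signals generated by a tight frame with $K$ atoms in $\mathbb R^d$, the K-SVD criterion has a local minimiser within distance about $(K^3d/N)^{1/4}$ of the frame. Under the same hypotheses we improve this to $(K\log K/N)^{1/2}$. We then prove a global theorem for dictionaries that need be neither tight nor incoherent. For continuous $S$-sparse coefficients and small noise, $O(K^2S\log^2K)$ samples make the global minimiser unique, and it attains the minimax rate up to a logarithm. The exponent of $K$ cannot be lowered. Without noise, $O(KS+(K/S)\log K)$ samples suffice for uniqueness. Earlier uniqueness theorems for general overcomplete dictionaries used at least $\binom KS$ samples. We also answer Schnass's question on the necessity of tightness.

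## 1. The problem and previous results

A dictionary is a $d\times K$ matrix with unit columns, called atoms, where $2\le d\le K$. Fix a sparsity level $S$ and put $p=S/K$. The letters $I,J$ denote $S$-subsets of $[K]$. The K-SVD criterion for signals $y_1,\dots,y_N$ is
$$
\mathcal L(\Psi)=\sum_{n=1}^N\Delta_\Psi(y_n)^2,\qquad 
\Delta_\Psi(y)=\min_J\operatorname{dist}(y,\operatorname{span}\Psi_J).
$$
The generating dictionary is $\Phi$. We write $U_I=\operatorname{span}\Phi_I$, and $P_I,Q_I$ for the orthogonal projections onto $U_I$ and $U_I^\perp$. The error $\operatorname{err}(\Psi,\Phi)$ is $\max_i\|\psi_i-\phi_i\|$, minimised over permutations and sign changes of the atoms of $\Psi$.

**Local results.** Schnass [1, Theorem 4.1] assumes a tight frame, symmetric coefficients with a gap condition, and bounded white noise. She obtains a local minimiser within distance $2N^{-q}$, where $q<1/4$. Her probability bound is nontrivial only if this radius is at least of order $(K^3d/N)^{1/4}$.

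Other criteria have local guarantees with sample sizes of order $K^3d$ [2, 3]. Local convergence is known for thresholding algorithms with $K\log K/\varepsilon^2$ samples [4], and for MOD and approximate K-SVD on noiseless signals [5]. These results do not locate the minimisers of $\mathcal L$. For $S=1$, with $\Psi$ constrained to be an orthonormal basis, Díaz et al. [6] obtain the rate $N^{-1/2}$ up to logarithms. Their bound for the minimiser is $\tilde O(\sqrt{d^7/N})$ for Gaussian mixtures.

**Global results.** For general overcomplete dictionaries, uniqueness of the exact sparse factorisation is known from $(S+1)\binom KS$ generic samples [7, 8]. Garfinkle and Hillar [9] prove stability under noise from $K(S-1)\binom KS+K$ samples, and ask how many samples are necessary. For square dictionaries, $O(K\log K)$ samples give exact uniqueness [10]. Peng, Kleinberg and Garg [11] show that dictionaries of sufficiently small loss recover a portion of the atoms.

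Polynomial sample bounds for overcomplete dictionaries are known for other estimators. Examples are [12], which assumes a restricted isometry constant $1/\mathrm{polylog}\,K$, and the noiseless $\ell_1$-plus-volume criterion of [13].

## 2. New results

### The global theorem

Let $x_1,\dots,x_N$ be independent copies of $x\in\mathbb R^K$. Assume that, for some $M\ge1$:

- **(G1)** $K\ge8S$, and $M^{-1}\|z\|\le\|\Phi z\|\le M\|z\|$ for all $2S$-sparse $z$.
- **(G2)** The support $I$ of $x$ is uniform, $1\le|x_i|\le M$ on $I$, and $\mathbb E[x_ix_j\mid I]=0$ for $i\ne j$.
- **(G3)** $\mathbb P(\|P_Ex\|\le u\mid I)\le(Mu)^{\dim E}$ for all $u>0$ and all subspaces $E\subseteq\mathbb R^I$.

The inequalities in (G1) hold for some $M$ whenever any $2S$ atoms are independent. For normalised Gaussian dictionaries with $S\log(K/S)\le cd$, they hold with an absolute $M$, with high probability. Condition (G3) holds for independent coefficients with bounded densities, because their $k$-dimensional marginals have densities at most $C^k$ [14].

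**Theorem 1.** *There are $C,c>0$, depending only on $M$, with the following property. If $N\ge CK^2S\log^2K$, then (a) and (b) hold with probability at least $1-1/K$.*

*(a) For every $0<t\le cS^{-3}$, every dictionary $\Psi$ with $\max_n\Delta_\Psi(\Phi x_n)\le t$ satisfies $\operatorname{err}(\Psi,\Phi)\le CS^2t$.*

*(b) Let $y_n=\Phi x_n+e_n$, where the $e_n$ are arbitrary vectors with $\|e_n\|\le\rho\le cS^{-6}$. Then $\mathcal L$ has a global minimiser $\hat\Phi$, unique up to signs and permutations. It selects the true support $I_n$ for every $n$, and $\operatorname{err}(\hat\Phi,\Phi)\le C\rho$.*

*(c) Suppose in (b) that the pairs $(x_n,e_n)$ are i.i.d. with $\mathbb E[e\mid x]=0$. Put $\beta=\max_I\|Q_I\,\mathbb E[ee^*\mid I]\,P_I\|$. With probability at least $1-2/K$,*
$$
\operatorname{err}(\hat\Phi,\Phi)\le C\Big(\beta+\rho\sqrt{\frac{K\log K}{SN}}\Big).
$$

No condition is imposed on the competing dictionaries or their coefficients. For white noise, $\beta=0$. As in [1], $e$ may also contain the contribution of a symmetric coefficient tail with variance $\lambda'$ per entry. Then
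$$
\mathbb E[ee^*\mid I]=\lambda'(\Phi\Phi^*-\Phi_I\Phi_I^*)+\sigma^2\mathrm{Id},
$$
so $\beta$ is at most $\lambda'$ times the difference of the frame bounds. This gives stability under non-tightness, a problem raised in [1].

### The local theorem

A global statement is false under the hypotheses of [1] alone: the 2-sparse vectors in $\mathbb R^4$ with nonzero entries $\pm1/\sqrt2$ are also 2-sparse in the Hadamard basis. The next theorem covers the whole model of [1].

Let $(y_n,I_n)$ be independent copies of $(y,I)$. Assume the following, with $\tau\ge0$ and all other parameters positive.

- **(L1)** $I$ is uniform and $\mathbb E[yy^*\mid I]=\lambda\Phi_I\Phi_I^*+\tau\,\mathrm{Id}$.
- **(L2)** Almost surely, $\|y\|\le R$, $\ \|Q_Iy\|\,\|\Phi_I^\dagger y\|_\infty\le g$, and $\|P_Iy\|\ge\|P_Jy\|+2\kappa$ for all $J\neq I$.
- **(L3)** $\sigma_{\min}(\Phi_J)\ge\alpha$ for all $J$, and $\mathbb E[Q_I\mid i\in I]\succeq\gamma$ on $\phi_i^\perp$ for all $i$.

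**Theorem 2.** *There are absolute constants $C,c>0$ with the following property. Let $0<\eta\le1/2$, $\ell=\log(K/\eta)$, and*
$$
\varepsilon=\frac{Cg}{\lambda\gamma}\sqrt{\frac{K\ell}{SN}}.
$$
*Suppose that*
$$
N\ge\frac{CR^4K\ell}{\alpha^4\lambda^2\gamma^2},\qquad 
\varepsilon\le c\min\Big\{\frac{\kappa\alpha}{R\sqrt S},\frac{\lambda\gamma\alpha^3}{R^2S}\Big\}.
$$
*Then, with probability at least $1-\eta$, $\mathcal L$ has a strict local minimiser within distance $\varepsilon$ of $\Phi$.*

To see that the model of [1, Theorem 4.1] satisfies (L1)–(L3), let $I$ index the $S$ largest coefficients. Sign and permutation symmetry, with independent white noise, give
$$
\mathbb E[yy^*\mid I]=\lambda\Phi_I\Phi_I^*+\lambda'\Phi\Phi^*+\sigma^2\mathrm{Id},\tag{1}
$$
where $\lambda$ is her $\bar\lambda_S$ and $\lambda'$ is the variance of a tail entry. Tightness gives (L1). Her gap condition gives (L2), with $R\le\sqrt{K/d}+\rho_{\max}$ and $g\le R^2/\alpha$, where $\alpha^2=1-\delta_S$. Finally, for a unit vector $h\perp\phi_i$,
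$$
\mathbb E[\|P_Ih\|^2\mid i\in I]\le\frac1{\alpha^2}\,\frac{S-1}{K-1}\,\frac Kd\le\frac S{d\alpha^2}.
$$
So (L3) holds with $\gamma$ equal to her constant $C_S=1-S/(d\alpha^2)>0$.

With the other parameters fixed, the number of samples needed for accuracy $\varepsilon$ therefore drops from $K^3d/\varepsilon^4$ to $K\log K/\varepsilon^2$.

### Exact uniqueness, tightness and lower bounds

**Theorem 3.** *Let $K\ge2S$, and let any $2S$ atoms of $\Phi$ be independent. Let $I_1,\dots,I_N$ contain each index at least $D_1$ times and each pair of indices at most $D_2$ times, where $D_1>D_2+2S^2$. Then the following holds for almost every $X$ with these column supports. If $\Phi X=\Psi Z$, where $\Psi$ has $K$ columns and $Z$ has $S$-sparse columns, then $\Psi=\Phi$ up to permutation and scaling.*

*For $K\ge8S$, independent uniform supports satisfy the hypothesis with probability at least $1-1/K$ once $N\ge C(KS+(K/S)\log K)$, with $C$ absolute.*

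For fixed $S$ this is optimal, since order $K\log K$ random supports are needed to see every atom.

For $S>1$, Schnass asked whether her first-order condition forces tightness (remark following Theorem 3.1 in [1]; see also [2]). The answer is the same as the one she found for $S=1$.

**Theorem 4.** *Let $\Phi$ span $\mathbb R^d$, let $S<d$, and let any $S$ atoms be independent. Assume that $I$ is uniform and that (L2) and (1) hold with $\lambda,\lambda'>0$. Then $\Phi$ is a critical point of $\Psi\mapsto\mathbb E\Delta_\Psi(y)^2$ if and only if it is a union of tight frames for mutually orthogonal subspaces. If $\Phi$ does not split into two mutually orthogonal families, it is a local minimiser if and only if it is tight.*

**Proposition 5.** *(i) Let $S\ge4$. For all large $K$ there is a $\Phi$ satisfying (G1), with $M=M(S)$, such that the following holds under (G2). If $N\le c_SK^{2-2/(S-1)}$ and $\rho>0$, then with probability at least $1/2$ there are noise vectors with $\|e_n\|\le\rho$ and a dictionary $\Psi$ with $\mathcal L(\Psi)=0$ and $\operatorname{err}(\Psi,\Phi)\ge c_S$.*

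*(ii) Assume (G2), and that some dictionary satisfies (G1) with $M/2$. There is a white noise law with $\|e\|\le\rho$ for which every estimator has $\mathbb E\operatorname{err}^2\ge c_M\min\{1,\rho^2K/(SN)\}$ at some $\Phi$ satisfying (G1).*

Thus $K^2$ in Theorem 1(a,b) cannot be replaced by a smaller power valid for all $S$, and the rate in Theorem 1(c) is optimal up to $\sqrt{\log K}$. We do not claim that the powers of $S$ are optimal. The results concern the criterion and do not give an efficient algorithm for minimising it.

## 3. Tools

We use two concentration bounds, each valid with probability at least $1-\eta$.

- **Matrix Bernstein [15].** Let $X_j$ be independent centred symmetric $k\times k$ matrices with $\|X_j\|\le L$ and $\|\sum\mathbb EX_j^2\|\le v$. Then $\|\sum X_j\|\le C(\sqrt{v\log(2k/\eta)}+L\log(2k/\eta))$.
- **Vector Hoeffding [16].** A sum of $n$ independent centred Euclidean vectors of norm at most $G$ has norm at most $G\sqrt{2n\log(2/\eta)}$.

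We parametrise dictionaries near $\Phi$ by matrices $H=(h_1,\dots,h_K)$ with $h_i\perp\phi_i$. All gradients are taken in this space, with the Frobenius inner product. Put $\|H\|_{\max}=\max_i\|h_i\|$. Normalising the columns of $\Phi+H$ gives a dictionary within $\|H\|_{\max}$ of $\Phi$. Conversely, a unit vector within $\delta\le1$ of $\phi_i$ is parallel to $\phi_i+h_i$ with $\|h_i\|\le2\delta$.

Let $Q_I(H)$ project onto the orthogonal complement of $\operatorname{span}(\Phi_I+H_I)$. Define
$$
f_{y,I}(H)=y^*Q_I(H)y,\qquad f_n=f_{y_n,I_n},\qquad F=\sum_nf_n,\qquad N_i=\#\{n:i\in I_n\}.
$$

**Lemma 6.** *Let $\sigma_{\min}(\Phi_I)\ge\alpha$. For $\|H\|_{\max}\le\alpha/(2\sqrt S)$ and $k\le3$, the $k$-th derivative of $Q_I(\cdot)$ at $H$ has norm at most $C\alpha^{-k}$, with $C$ absolute. The first derivative at $0$ in direction $D$ is*
$$
-Q_ID_I\Phi_I^\dagger-(Q_ID_I\Phi_I^\dagger)^*.
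$$
*Consequently $\nabla_if_{y,I}(0)=-2(\Phi_I^\dagger y)_iQ_Iy$ for $i\in I$. If $y=\Phi_Ia$, then $\nabla^2f_{y,I}(0)[D,D]=2\|Q_ID_Ia\|^2$.*

*Proof.* By the product rule, the first three derivatives of $P(A)=A(A^*A)^{-1}A^*$ at a matrix with orthonormal columns are bounded in operator norm by absolute constants. For $A=\Phi_I+H_I$, use $P(A+D)=P(AG+DG)$ with $G=(A^*A)^{-1/2}$ and $\|G\|\le2/\alpha$. The first derivative is a direct calculation. If $y=\Phi_Ia$, then $f_{y,I}(H)=\|Q_I(H)H_Ia\|^2$, which gives the last claim. ∎

## 4. The cost of missing an atom

In Sections 4–6, constants depend only on $M$. As in [7–9], we compare learned spans with true spans. Their pigeonhole argument is replaced by the following count, which does not depend on $K$.

For an $S$-dimensional subspace $V$ and a threshold $\theta$, let $k_V(I)$ be the number of principal angles between $V$ and $U_I$ whose sine exceeds $\theta$.

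**Lemma 7.** *There is $c>0$ such that the following holds for $0<\theta\le c/S$ and $t\le c\theta/S^2$. For every $V$, at most one $I$ has $k_V(I)=0$, and*
$$
\sum_{I:\,k_V(I)\ge1}\mathbb P(\operatorname{dist}(\Phi x,V)\le t\mid I)\le\frac1{16}.
$$

*Proof.* We first show that
$$
|I\setminus I'|\le k_V(I)+k_V(I').\tag{2}
$$
There is a subspace of $V$, of dimension at least $S-k_V(I)-k_V(I')$, whose unit vectors $v$ are within $\theta$ of both $U_I$ and $U_{I'}$. Write $P_Iv=\Phi z$ and $P_{I'}v=\Phi z'$, with $z,z'$ supported on $I,I'$. By (G1), $\|z_{I\setminus I'}\|\le\|z-z'\|\le2M\theta$. Hence $\operatorname{dist}(v,U_{I\cap I'})\le\theta+2M^2\theta<1$. The projection onto $U_{I\cap I'}$ is therefore injective on that subspace. This proves (2), and with it the first assertion.

Fix $k\ge1$. Call $I$ *feasible* if $k_V(I)=k$ and there is a vector $x^I$ with support $I$, nonzero entries of modulus in $[1,M]$, and $\operatorname{dist}(\Phi x^I,V)\le t$. We claim that there are at most $(CS^2)^k$ feasible sets.

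We use the following volume bound. A $1/M$-separated set of vectors of norm at most $r$, all within $1/(4M)$ of an $l$-dimensional subspace, has at most $(1+4Mr)^l$ elements.

If $k>S/4$, apply this to the vectors $\Phi x^I$ and the subspace $V$. The count is at most $(5M^3\sqrt S)^S\le(CS^2)^k$.

If $k\le S/4$, fix a feasible $I_0$ and put $w_I=Q_{I_0}\Phi x^I$. These vectors have three properties.

- By (2), $|I\setminus I_0|\le2k$, so $\|w_I\|\le M^2\sqrt{2k}$.
- The map $Q_{I_0}|_V$ is within $\theta$ of a map of rank $k$. So all $w_I$ are within $t+\theta M^2\sqrt S\le1/(4M)$ of one $k$-dimensional subspace.
- If $I\setminus I_0\ne I'\setminus I_0$, then $w_I-w_{I'}=\Phi z$, where $z$ has at most $S+4k\le2S$ nonzero entries and one of them has modulus at least 1. So $\|w_I-w_{I'}\|\ge1/M$.

Thus $I\setminus I_0$ takes at most $(C\sqrt k)^k$ values. The set $I_0\setminus I$ takes at most $\sum_{l\le2k}\binom Sl\le(2S/k)^{2k}$ values. The claim follows.

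If $k_V(I)=k$, the matrix $P_{V^\perp}\Phi_I$ has $k$ singular values that are at least $\theta/M$. Apply (G3) to the span of the corresponding right singular vectors. The conditional probability in the lemma is at most $(M^2t/\theta)^k$, and it is zero unless $I$ is feasible. The sum is therefore at most $\sum_{k\ge1}(CS^2t/\theta)^k\le1/16$. ∎

Now let $\Psi$ be any dictionary, and let $0<\delta\le c_0/S$ with $c_0$ small. Define
$$
B=\{i:\text{no atom of }\Psi\text{ is within }\delta\text{ of }\pm\phi_i\},\qquad b=|B|,\qquad \nu=\min\{1,bp\}.
$$
For $i\neq j$ we have $\|\phi_i\pm\phi_j\|\ge1/M>2\delta$. So we may permute and re-sign $\Psi$ to have $\|\psi_i-\phi_i\|\le\delta$ for all $i\notin B$. Let $\Delta_\Psi^B$ be defined like $\Delta_\Psi$, with the minimum restricted to sets $J$ that meet $B$.

If $x$ has support $I$, then
$$
J\cap B=\emptyset,\ J\ne I\quad\Longrightarrow\quad\operatorname{dist}(\Phi x,\operatorname{span}\Psi_J)\ge\frac1{2M}.\tag{3}
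$$
Indeed, for $z$ supported on $J$ we have $\|x-z\|\ge1$ and
$$
\|\Phi x-\Psi z\|\ge(M^{-1}-\sqrt S\delta)\|x-z\|-MS\delta.
$$

**Lemma 8.** *There is $c_1>0$ such that, for $t=2c_1\delta/S^2$,*
$$
\mathbb P(\Delta^B_\Psi(\Phi x)\le t)\le2\nu,\qquad \mathbb P(\Delta_\Psi(\Phi x)>t)\ge\nu/16 .
$$

*Proof.* Put $\theta=\delta/(8M^2)$. For each $J$ choose an $S$-dimensional $V_J\supseteq\operatorname{span}\Psi_J$, and write $J\sim I$ if $k_{V_J}(I)=0$. By Lemma 7, each $J$ is related to at most one $I$.

Let $\mathcal A$ be the event that $\operatorname{dist}(\Phi x,V_J)\le t$ for some $J\not\sim I$ that meets $B$. At most $\nu\binom KS$ sets $J$ meet $B$, so Lemma 7 gives $\mathbb P(\mathcal A)\le\nu/16$. The probability that $J\sim I$ for some $J$ meeting $B$ is at most $\nu$. This proves the first inequality.

For $i\notin B$, let $G_i$ index the atoms of $\Psi$ within $\delta$ of $\pm\phi_i$, and put $r_i=|G_i|\ge1$. Let $G_0$ index all remaining atoms. Then $|G_0|+\sum_{i\notin B}(r_i-1)=b$. We claim that
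$$
\mathbb P(\operatorname{dist}(\psi_j,U_I)\le\theta)\le2p^2\qquad(j\in G_0).\tag{4}
$$
We may assume that $\|\psi_j-\Phi z\|\le\theta$ for some fixed $S$-sparse $z$. Its largest entry satisfies $|z_i|\ge1/(2M\sqrt S)>2M\theta$. Let $z'$ be $z$ with this entry set to zero. Since $\operatorname{dist}(\psi_j,\mathbb R\phi_i)\ge\delta/2$, we have $\|z'\|\ge(\delta/2-\theta)/M\ge3M\theta$.

On the event in (4), (G1) gives $\|z_{I^c}\|\le2M\theta$. Hence $i\in I$ and $\|z'_I\|^2\ge\|z'\|^2/2$. The first of these has probability $p$. Given the first, the second has probability at most $2p$ by Markov's inequality. This proves (4).

Call $I$ *covered* if $J\sim I$ for some $J$, and choose one such $J=J(I)$. The map $I\mapsto J(I)$ is injective. If $J(I)$ meets $G_i$ for some $i\notin B$, then $\operatorname{dist}(\phi_i,U_I)\le\delta+\theta<1/M$, so $i\in I$. Since $|I|=|J(I)|$, it follows that
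$$
|I\cap B|\le|J(I)\cap G_0|+\sum_{i\notin B}(|J(I)\cap G_i|-1)_+.\tag{5}
$$

Take expectations over the event that $I$ is covered. By (4), the first term contributes at most $2p^2|G_0|\le p|G_0|/4$. For the other terms, injectivity allows comparison with a uniformly random $J$. Using $(l-1)_+^2\le l(l-1)$, we get
$$
\mathbb E\big[1_{\rm covered}(|J(I)\cap G_i|-1)_+^2\big]\le r_i(r_i-1)p^2\le2(r_i-1)^2p^2 .
$$
The $i$-th term of (5) vanishes unless $i\in I$. By Cauchy–Schwarz, it contributes at most $\sqrt{2p}\,p(r_i-1)\le p(r_i-1)/2$. Thus $\mathbb E[1_{\rm covered}|I\cap B|]\le bp/2$.

On the other hand, $\mathbb E|I\cap B|=bp$ and $\mathbb E|I\cap B|^2\le bp+b^2p^2$. Cauchy–Schwarz gives
$$
\mathbb P(I\text{ meets }B\text{ and is not covered})\ge\frac{bp}{4(1+bp)}\ge\frac\nu8 .
$$
On this event, and outside $\mathcal A$, no $J$ meeting $B$ approximates $\Phi x$ within $t$. By (3), no other $J$ does either. ∎

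## 5. Passing to a finite sample

The function $\Delta_\Psi$ is not continuous in $\Psi$, so we count sign patterns instead of using a net. A random projection, as in [17], removes the dependence on $d$.

**Lemma 9.** *If $N\ge CK^2S\log^2K$, the following holds with probability at least $1-1/(2K)$. For all $0<\delta\le c_0/S$ and all $\Psi$ with $B\neq\emptyset$, setting $t=c_1\delta/S^2$,*
$$
\#\{n:\Delta_\Psi(\Phi x_n)>t\}\ge N\nu/64,\qquad \#\{n:\Delta^B_\Psi(\Phi x_n)\le t\}\le5N\nu .
$$

*Proof.* Let $\Pi$ be a $d'\times d$ matrix with independent $\mathcal N(0,1/d')$ entries, where $d'=\lceil C'S\log K\rceil$. Fix $\Psi$. The standard bound on Gaussian singular values, with a union bound over at most $K^{2S}$ subspaces, shows that with probability at least $2/3$,
$$
\tfrac23\|v\|\le\|\Pi v\|\le\tfrac43\|v\|\quad\text{for all }I,J\text{ and all }v\in U_I+\operatorname{span}\Psi_J.\tag{6}
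$$

For fixed $\Pi$, consider the class consisting of the sets
$$
\{x:\Delta_A^{B'}(\Pi\Phi x)\le u\},\qquad A\in\mathbb R^{d'\times K},\quad B'\subseteq[K],\quad u\ge0,
$$
and their complements. We have $\operatorname{dist}(v,\operatorname{span}A_J)\le u$ exactly when some $T\subseteq J$ satisfies
$$
\det\operatorname{Gram}(A_T)>0\quad\text{and}\quad\det\operatorname{Gram}(A_T,v)\le u^2\det\operatorname{Gram}(A_T).
$$
So, for fixed $B'$, membership of $2N$ given points is determined by the signs of $q\le(2N+1)(K+1)^S$ polynomials in $(A,u)$. They have degree at most $2S+2$ and $Kd'+1$ variables. By Warren's theorem, in the version allowing zero signs [18], they have at most $(CSq)^{Kd'+1}$ sign patterns. The shatter coefficient of the class therefore satisfies
$$
\log\mathcal S(2N)\le CKS\log K\,(S\log K+\log N).
$$

Let $\mathbb P_N$ be the empirical measure. The relative Vapnik–Chervonenkis inequalities [19, Theorem 5.1] imply that, with probability at least $1-2\eta$, every set $E$ in the class satisfies
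$$
\mathbb P(E)\le2\mathbb P_N(E)+\omega,\quad \mathbb P_N(E)\le2\mathbb P(E)+\omega,\qquad \omega=\frac{4\log(4\mathcal S(2N)/\eta)}N.\tag{7}
$$
Take $\eta=1/(12K)$. The assumption on $N$ gives $\omega\le p/64$.

By Fubini's theorem and Markov's inequality, with probability at least $1-1/(2K)$ the sample satisfies (7) for a set of $\Pi$ of measure at least $2/3$. Fix such a sample. For each $\Psi$, some $\Pi$ then satisfies both (6) and (7). By (6),
$$
\{\Delta_\Psi^{B'}(\Phi x)\le t\}\subseteq\{\Delta_{\Pi\Psi}^{B'}(\Pi\Phi x)\le4t/3\}\subseteq\{\Delta_\Psi^{B'}(\Phi x)\le2t\}.
$$
Apply (7) to the middle set with $B'=B$, and to its complement with $B'=[K]$. Lemma 8 and $\nu\ge p$ give both bounds. ∎

## 6. Proof of Theorem 1

For (a), apply Lemma 9 with $\delta=S^2t/c_1$. It forces $B=\emptyset$, so $\operatorname{err}(\Psi,\Phi)\le\delta$.

For (b) and (c), fix $\delta=c_2S^{-2}$ with $c_2$ small, and put $t=c_1\delta/S^2=c_1c_2S^{-4}$. The constant in $\rho\le cS^{-6}$ is chosen after these.

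**Step 1: the problem with known supports.** Put $\gamma=1/(16M^4)$. We first show that $\mathbb E[Q_I\mid i\in I]\succeq\gamma$ on $\phi_i^\perp$.

Let $h\perp\phi_i$ be a unit vector, let $I\cap I'=\{i\}$, and put $q=\|Q_Ih\|$ and $q'=\|Q_{I'}h\|$. The argument for (2) gives $1=\operatorname{dist}(h,\mathbb R\phi_i)\le q+M^2(q+q')$. Hence $q^2+q'^2\ge2\gamma$. Averaging over all such pairs $I,I'$ proves the bound.

By Lemma 6, the Hessian at $0$ of the noiseless version of $F$ has blocks
$$
W_{ij}=2\sum_nx_{ni}x_{nj}Q_{I_n}.
$$
Put $m=\gamma Np$. Then $\mathbb EW_{ii}\succeq2m$ on $\phi_i^\perp$, and $\mathbb EW_{ij}=0$ for $i\ne j$. The Bernstein variance parameters are at most $CNp$ and $CNp^2$ respectively. Let $N_{ij}$ count the supports containing both $i$ and $j$. Since $N\ge CK^2\log K$, Bernstein's inequality gives, with probability at least $1-1/(2K)$, for all $i\neq j$,
$$
\tfrac12Np\le N_i\le2Np,\qquad N_{ij}\le2Np^2,\qquad W_{ii}\succeq m,\qquad\|W_{ij}\|\le\frac m{4K}.\tag{8}
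$$
Assume (8) and the conclusion of Lemma 9 from now on. Both depend only on the $x_n$.

Let $W$ be the block diagonal operator with blocks $W_{ii}$, and let $\mathcal B=\{\|H\|_{\max}\le2\delta\}$. By Lemma 6, for $H\in\mathcal B$, the Hessian $\nabla^2f_n(H)$ differs from its noiseless value at $0$ by an operator of norm at most $C(\sqrt S\rho+S^{3/2}\delta)$. This operator involves only the columns in $I_n$.

The sum of these differences has norm at most $CNp(S\rho+S^2\delta)\le m/4$, as an operator for either $\|\cdot\|_F$ or $\|\cdot\|_{\max}$. The off-diagonal blocks $W_{ij}$ contribute at most $m/4$ in either norm. So, in both operator norms,
$$
\|\nabla^2F(H)-W\|\le m/2\qquad(H\in\mathcal B).
$$

Hence $H\mapsto H-W^{-1}\nabla F(H)$ is $\frac12$-Lipschitz on $\mathcal B$ for $\|\cdot\|_{\max}$. Lemma 6 gives $\|\nabla F(0)\|_{\max}\le CNp\rho\le m\delta$, so this map sends $\mathcal B$ to itself. Its fixed point $\hat H$ satisfies $\nabla F(\hat H)=0$ and
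$$
\|\hat H\|_{\max}\le\frac2m\|\nabla F(0)\|_{\max}\le C\rho.\tag{9}
$$
By strong convexity,
$$
F(H)\ge F(\hat H)+\frac m4\|H-\hat H\|_F^2\qquad(H\in\mathcal B).\tag{10}
$$
Let $\hat\Phi$ be the normalisation of $\Phi+\hat H$. Then $\mathcal L(\hat\Phi)\le F(\hat H)\le F(0)\le N\rho^2$.

**Step 2: a competitor misses no atom.** Let $\mathcal L(\Psi)\le F(\hat H)$, and suppose that $B\ne\emptyset$. Put
$$
A_1=\{n:\Delta_\Psi(y_n)>t/2\},\qquad A=A_1\cup\{n:\Delta^B_\Psi(y_n)\le t/2\}.
$$
Since $\rho\le t/2$, Lemma 9 gives $0<|A|\le321|A_1|$. Therefore
$$
\sum_{n\in A}\Delta_\Psi(y_n)^2\ge ct^2|A|,\qquad\text{and hence}\qquad|A|\le CN\rho^2/t^2.\tag{11}
$$
For $n\notin A$, an optimal support for $y_n$ avoids $B$, and by (3) it equals $I_n$.

Put $\zeta=\gamma/(16M^2)$. Let $B^+$ be the set of indices that lie in $I_n$ for more than $\zeta Np/S$ values of $n\in A$. Every sample whose support meets $B$ belongs to $A$, so $B\subseteq B^+$ by (8). Put $A^+=A\cup\{n:I_n\cap B^+\ne\emptyset\}$. Counting incidences gives
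$$
|B^+|\le\frac{S^2|A|}{\zeta Np},\qquad|A^+|\le\frac{3S^2|A|}\zeta .
$$
By (11) and the choice of $\rho$, we have $|A|\le\zeta^2N/(2S^3)$. So each $i\notin B^+$ satisfies
$$
\#\{n\in A^+:i\in I_n\}\le\frac{\zeta Np}S+2Np^2|B^+|\le\frac{2\zeta Np}S.\tag{12}
$$

Define $H\in\mathcal B$ by making $\phi_i+h_i$ parallel to $\psi_i$ for $i\notin B^+$, and setting $h_i=\hat h_i$ for $i\in B^+$. Put $D=H-\hat H$. For $n\notin A^+$ we have $\Delta_\Psi(y_n)^2=f_n(H)$. For every $n$, (9) gives
$$
f_n(H)\le\|e_n-\hat Hx_n-Dx_n\|^2\le CS^2\rho^2+2M^2S\|D_{I_n}\|_F^2.
$$
The columns of $D$ in $B^+$ vanish, so (12) yields
$$
\sum_{n\in A^+}f_n(H)\le CS^4\rho^2|A|+\frac m4\|D\|_F^2.
$$
Combining this with (10) and (11),
$$
\mathcal L(\Psi)\ge F(H)-\sum_{n\in A^+}f_n(H)+ct^2|A|\ge F(\hat H)+(ct^2-CS^4\rho^2)|A|.
$$
Since $t=c_1c_2S^{-4}$, the last term is positive when $\rho S^6$ is small enough. This is a contradiction.

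**Step 3: conclusion.** Every $\Psi$ with $\mathcal L(\Psi)\le F(\hat H)$ thus has $B=\emptyset$, and corresponds to some $H\in\mathcal B$. The support $I_n$ approximates $y_n$ within $\rho+MS\delta$. By (3), every other support has the larger error at least $1/(2M)-\rho$. Hence $\mathcal L(\Psi)=F(H)$, and (10) forces $H=\hat H$. Together with (9), this proves (b).

For (c), write
$$
\nabla_iF(0)=-2\sum_{n:\,i\in I_n}\big(x_{ni}+(\Phi_{I_n}^\dagger e_n)_i\big)Q_{I_n}e_n.
$$
Given the supports, the summands are independent, have norm at most $C\rho$, and have means of norm at most $M\beta$. By vector Hoeffding, outside a further event of probability $1/K$,
$$
\|\nabla F(0)\|_{\max}\le C\big(Np\beta+\rho\sqrt{Np\log K}\big).
$$
Substituting this into (9) proves (c). ∎

## 7. Proof of Theorem 2

With only $K\log K$ samples, the off-diagonal bound in (8) is not available. We use a leave-one-out argument, a technique familiar from nonconvex estimation [20]. Here we leave out all samples that use a given atom.

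Constants in this section are absolute. Write $f=f_{y,I}$, and put
$$
\mathcal B=\{\|H\|_{\max}\le\varepsilon\},\qquad m=2\lambda\gamma Np,\qquad u=\sqrt{Np\ell}.
$$
Since $\kappa\le R$, Lemma 6 applies on $\mathcal B$. It gives $\|\nabla^2f\|\le L$ and $\|\nabla^3f\|\le L/\alpha$, where $L=C'R^2/\alpha^2$. It also shows that each $\|P_Jy\|$ changes by at most $C'R\sqrt S\varepsilon/\alpha<\kappa$ on $\mathcal B$. By (L2), $\mathcal L=F$ on $\mathcal B$.

Let $\xi>0$ be a small absolute constant. For suitable constants in the theorem, its hypotheses give
$$
Lu\sqrt S\le\xi m,\qquad NpLS\varepsilon/\alpha\le\xi m,\qquad gu\le\xi m\varepsilon.\tag{13}
$$
They also make $Np/\ell$ large, because $\lambda\le R^2$ and $\alpha,\gamma\le1$.

By (L1),
$$
\mathbb E[f(H)\mid I]=\lambda\|Q_I(H)H_I\|_F^2+\tau(d-S).\tag{14}
$$
Thus $W=\mathbb E\nabla^2F(0)$ is block diagonal, with blocks $W_i=2\lambda Np\,\mathbb E[Q_I\mid i\in I]\succeq m$. The Hessian of $f$ involves only the columns in $I$, so $\mathbb E[(\nabla^2f(0))^2]\preceq L^2p$. By Bernstein's inequality, with probability at least $1-\eta/2$,
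$$
|N_i-Np|\le Np/8\ \text{ for all }i,\qquad\|\nabla^2F(0)-W\|\le CLu.
$$
On this event, (13) gives, for all $H\in\mathcal B$,
$$
\|\nabla^2F(H)-W\|\le CLu+\frac{2NpL\sqrt S\varepsilon}{\alpha}\le\frac m{2\sqrt S}.\tag{15}
$$

Let $\operatorname{clip}$ project each column onto the ball of radius $\varepsilon$. By (15), the map
$$
T(H)=\operatorname{clip}(H-W^{-1}\nabla F(H))
$$
is $1/(2\sqrt S)$-Lipschitz on $\mathcal B$ in Frobenius norm. Let $\hat H$ be its fixed point. It suffices to show that $\|\hat H\|_{\max}<\varepsilon$. The clipping is then inactive, so $\nabla F(\hat H)=0$, and (15) makes $\hat H$ a strict local minimiser.

Fix $i$ and define
$$
F^{(i)}=\sum_{n:\,i\notin I_n}f_n+N_i\,\mathbb E[f\mid i\in I].
$$
Define $T^{(i)}$ like $T$, with $F^{(i)}$ in place of $F$. By Brouwer's theorem it has a fixed point in $\mathcal B$. Let $H^{(i)}$ be the lexicographically least one. By (14) and Taylor's theorem, for $H\in\mathcal B$,
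$$
\Big\|\nabla_iF^{(i)}(H)-\frac{N_i}{Np}W_ih_i\Big\|\le\frac{N_iLS\varepsilon^2}{\alpha}\le2\xi m\varepsilon .
$$
The fixed point equation therefore gives $\|h_i^{(i)}\|\le\varepsilon/8+2\xi\varepsilon\le\varepsilon/4$.

Condition on the set $\{n:i\in I_n\}$ and on all samples outside it. This determines $H^{(i)}$. The matrix
$$
Z=\nabla F(H^{(i)})-\nabla F^{(i)}(H^{(i)})
$$
is then a sum of $N_i$ independent centred terms. On $\mathcal B$, each of the $S$ relevant columns of $\nabla f$ has norm at most $G=2g+L\sqrt S\varepsilon$. By (13), $Gu\le3\xi m\varepsilon$. Vector Hoeffding and a union bound show that, outside a further event of probability $\eta/2$, for every $i$,
$$
\|z_i\|\le C\xi m\varepsilon,\qquad\|Z\|_F\le C\sqrt S\,\xi m\varepsilon,
$$
where $z_i$ is the $i$-th column of $Z$.

Now write
$$
\hat H-H^{(i)}=\big[T(\hat H)-T(H^{(i)})\big]+\big[T(H^{(i)})-T^{(i)}(H^{(i)})\big].
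$$
Taking Frobenius norms gives $\|\hat H-H^{(i)}\|_F\le2\|Z\|_F/m$. Taking the $i$-th column then gives
$$
\|\hat h_i-h_i^{(i)}\|\le\frac{\|Z\|_F}{\sqrt S\,m}+\frac{\|z_i\|}m\le2C\xi\varepsilon\le\frac\varepsilon4 .
$$
Hence $\|\hat h_i\|\le\varepsilon/2$ for all $i$. ∎

## 8. Proof of Theorem 3

For almost every $X$, its $NS$ nonzero entries are algebraically independent over the countable field $\mathbb Q(\Phi)$ generated by the entries of $\Phi$. Fix such an $X$.

Call a factorisation $\Phi X=\Psi Z$ *reduced* if the rows of $Z$ are independent and the columns of $\Psi$ are nonzero and pairwise non-parallel. In a factorisation that is not reduced, one column of $\Psi$ can be eliminated without increasing the number of nonzeros in any column of $Z$. So it suffices to show that every reduced factorisation with at most $K$ columns contains a multiple of every $\phi_i$.

Suppose that the set $B$ of missing atoms has size $b\ge1$. After rescaling, $\Psi=(\Phi_{B^c},\Psi')$, where $\Psi'$ has at most $b$ columns and none is parallel to an atom of $\Phi$. Write
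$$
\Phi X=\Phi_{B^c}Z''+\Psi'Z'.
$$
Choose a set $A$ of at most $b$ samples for which $Z'_A$ is invertible. Then $\Psi'=(\Phi X_A-\Phi_{B^c}Z''_A)(Z'_A)^{-1}$. So the entries of $\Psi$ lie in the field $\mathbb K=\mathbb Q(\Phi,X_A,Z_A)$, which has transcendence degree at most $2Sb$ over $\mathbb Q(\Phi)$.

Let $J_n$ be the support of the $n$-th column of $Z$. Call $n$ *bad* if $U_{I_n}\not\subseteq\operatorname{span}\Psi_{J_n}$. For bad $n$, the $S$ nonzero entries of $x_n$ satisfy a nontrivial linear equation over $\mathbb K$. Comparing transcendence degrees gives $NS\le2Sb+NS-\#\{\text{bad }n\}$. Thus at most $2Sb$ samples are bad.

For all other $n$, we have $|J_n|=S$ and $\operatorname{span}\Psi_{J_n}=U_{I_n}$. Every true atom used by $J_n$ then has its index in $I_n\setminus B$. So $J_n$ uses at least $|I_n\cap B|$ columns of $\Psi'$. Each such column has a unique $S$-sparse representation in $\Phi$, whose support has at least two elements and lies in $I_n$. A column of $\Psi'$ is therefore used by at most $D_2$ of these samples. Hence
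$$
bD_1\le\sum_n|I_n\cap B|\le bD_2+2S^2b,
$$
a contradiction.

For random supports with $p\le1/8$ and $Np\ge C(S^2+\log K)$, Chernoff's bound allows $D_1=Np/2$ and $D_2=Np/4$ with probability at least $1-1/K$. ∎

## 9. Proof of Theorem 4

Put $\Gamma=\Phi\Phi^*$. By (L2) and (1), the expected criterion near $\Phi$ equals
$$
\lambda\,\mathbb E\|Q_I(H)H_I\|_F^2+\lambda'\,\mathbb E\operatorname{tr}(\Gamma Q_I(H))+\text{const}.\tag{16}
$$
By Lemma 6, its derivative at $0$ in direction $D$ is $-2\lambda'\,\mathbb E\operatorname{tr}(\Gamma Q_ID_I\Phi_I^\dagger)$. This expression is unchanged if multiples of $\phi_i$ are added to the $i$-th column of $D$. So we may take $D=\Gamma\Phi$, for which it equals
$$
-2\lambda'\,\mathbb E\|Q_I\Gamma P_I\|_F^2 .
$$
At a critical point, therefore, every $U_I$ is invariant under $\Gamma$.

Extend $\phi_i$ to a basis of $\mathbb R^d$ consisting of atoms. Since $S<d$, the spans of the $S$-subsets of this basis that contain $\phi_i$ intersect in $\mathbb R\phi_i$. So every atom is an eigenvector of $\Gamma$. Equivalently, $\Phi$ is a union of tight frames for mutually orthogonal subspaces.

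Conversely, if every atom is an eigenvector, then $\Phi_I^\dagger\Gamma Q_I=0$ for all $I$, and the derivative vanishes.

If $\Phi$ does not split orthogonally, all atoms have the same eigenvalue at a critical point, so $\Phi$ is tight. If $\Phi$ is tight, the second term of (16) is constant, and $H=0$ is a local minimiser. ∎

## 10. Proof of Proposition 5

**(i)** Put $s=S-1$ and $d=\lceil(sS)^2(2K)^{2/s}\rceil$. Then $d\le K/2$ for large $K$. Let the $\phi_i$ be the normalised indicator vectors of independent uniform $s$-subsets of $[d]$.

A minimal dependent family of $l\le2S$ atoms covers each coordinate of its joint support at least twice. So this support has at most $sl/2$ elements. The probability that such a family exists is at most
$$
\sum_{l\ge2}K^ld^{sl/2}(sS/d)^{sl}\le\sum_{l\ge2}2^{-l}<1.
$$
Fix a $\Phi$ with no such family. The Gram matrices of $2S$ atoms belong to a finite set depending only on $S$, so (G1) holds with $M=M(S)$.

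Fix $B\subseteq[K]$ of size $d$, and let $N\le K^2/(4dS)$. By Markov's inequality, with probability at least $1/2$, at most $K/2$ supports meet $B$. Assign distinct indices $j(n)\notin B$ to these samples. For small $\xi>0$, define $\Psi$ by
$$
\Psi_B=\mathrm{Id}_d,\qquad\psi_{j(n)}=\phi_{j(n)}+\xi\,\Phi x_n,\qquad\psi_j=\phi_j\ \text{ otherwise}.
$$

If $I_n$ meets $B$, then $\Phi x_n=(\psi_{j(n)}-\phi_{j(n)})/\xi$ is a combination of $1+s=S$ columns of $\Psi$, and we take $e_n=0$. Otherwise we take $e_n=(\Psi-\Phi)x_n$, which has norm at most $\rho$ for small $\xi$. After normalising the columns, $\mathcal L(\Psi)=0$. But for $i\in B$, every atom of $\Psi$ is at distance at least $c_S$ from $\pm\phi_i$.

**(ii)** Start from a dictionary satisfying (G1) with $M/2$. Let $\Phi^h$ be obtained by replacing $\phi_1$ with $\sqrt{1-\|h\|^2}\,\phi_1+h$, where $h\perp\phi_1$ and $\|h\|\le r$. For small $r=r(M)$, all $\Phi^h$ satisfy (G1), and $\operatorname{err}(\Phi^h,\Phi^{h'})\ge\|h-h'\|$. By the triangle inequality, it suffices to bound the risk of estimating $h$.

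The density $a^{-1}\cos^2(\pi v/(2a))$ on $[-a,a]$ has Fisher information $\pi^2/a^2$. Give the noise independent coordinates with this density, with $a=\rho/\sqrt d$. Give the $d-1$ coordinates of $h$ independent priors of the same form, with $a=r/\sqrt d$.

Even if the $x_n$ are revealed, the Fisher information of the sample about one coordinate of $h$ is at most $C_MNpd/\rho^2$. The van Trees inequality [21] bounds the Bayes risk of that coordinate below by the reciprocal of the sum of the sample and prior informations. Summing over the coordinates gives
$$
\mathbb E\|\hat h-h\|^2\ge\frac{d-1}{C_Md\,(Np/\rho^2+1)}\ge c_M\min\Big\{1,\frac{\rho^2K}{SN}\Big\}.\qquad∎
$$
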